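# Rigidity of products of complex projective spaces and spheres as Ricci solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun and Zhu proved that $S^2\times S^2$ is isolated among shrinking Ricci solitons, with a cubic rigidity estimate. We prove the same for every product $\mathbb{CP}^{n_1}\times\mathbb{CP}^{n_2}$, which settles a conjecture of Li and Zhang. More generally, the estimate holds for every product of two compact rank-one symmetric spaces, for every product of round spheres with at most two $S^2$ factors, and for $(S^2)^3$. It fails for $(S^2)^7$.

## 1. Results

Manifolds are closed and connected. Shrinkers are normalised by $\mathrm{Ric}+\nabla^2f=g$, and Einstein metrics by $\mathrm{Ric}=g$. In dimension $n$, put
$$\mathcal E=\mathrm{Ric}+\nabla^2f-g,\qquad \mathcal D=2\Delta f-|\nabla f|^2+R+2f-n .$$
At an Einstein metric $g_0$, the operator $\Delta+1$ is invertible by Lichnerowicz's estimate. So for $g$ near $g_0$, the equation $\mathcal D=0$ has a unique small solution $f_g$. The tensor $\mathcal E(g)=\mathcal E(g,f_g)$ vanishes exactly when $g$ is a shrinker.

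We say that $g_0$ satisfies the *cubic estimate* if every $g$ in some $C^{2,\alpha}$-neighbourhood of $g_0$ admits a diffeomorphism $\psi$ with
$$\|\psi^*g-g_0\|_{C^{2,\alpha}}^3\le C\|\mathcal E(g)\|_{C^{0,\alpha}}. \tag{1}$$
Then $g_0$ is *rigid*: all nearby shrinkers are isometric to it. When $g$ is scaled so that Perelman's optimal $\tau$ is $1/2$, $\mathcal E(g)$ is twice the quantity $\Phi(g)$ of [SZ]. So (1) gives the inequality of [SZ, Theorem 1.3].

**Previous results.**

- Koiso [Ko2] proved that $S^2\times\mathbb{CP}^{2l}$ is isolated among Einstein metrics.
- Kröncke [Kr] proved that $\mathbb{CP}^{2l}$ is rigid, using a second-order obstruction.
- Sun and Zhu [SZ] introduced third-order obstructions. They obtained (1) for $S^2\times S^2$, and for $S^2\times X$ under spectral assumptions that include $\lambda_1(X)>2$. This excludes $X=S^l$.
- Li and Zhang [LZ1] proved rigidity of every $\mathbb{CP}^l$, and of certain products with a second factor satisfying a spectral condition. They conjectured that every $\mathbb{CP}^{n_1}\times\mathbb{CP}^{n_2}$ is rigid [LZ1, Conjecture 4.7].

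See [FL] for a recent account. I know of no earlier proof of that conjecture beyond $n_1=n_2=1$.

**New results.** Let $\Delta_L=\nabla^*\nabla+\cdots$ be the Lichnerowicz Laplacian. Call an Einstein manifold *inert* if:

- $2$ is not an eigenvalue of $-\Delta$ on functions, and
- the spectrum of $\Delta_L$ on transverse traceless (TT) tensors lies in $(1,\infty)\setminus\{2\}$.

On compact rank-one symmetric spaces, $\Delta_L>2$ on TT tensors [Ko1, SW]. Their scalar spectra then show that $S^l$ ($l\ge3$), $\mathbb{RP}^l$ ($l\ge2$), $\mathbb{HP}^l$ and $\mathbb{OP}^2$ are inert.

**Theorem 1.** *The cubic estimate, and hence rigidity, holds for:*

- **(a)** $\mathbb{CP}^{n_1}\times\mathbb{CP}^{n_2}$, *for all* $n_1,n_2\ge1$;
- **(b)** $\mathbb{CP}^{n_1}\times X$, *for all* $n_1\ge 1$ *and all inert* $X$;
- **(c)** $(S^2)^k\times X_1\times\dots\times X_l$, *for* $k\le2$ *and any number of inert factors;*
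- **(d)** $S^2\times S^2\times S^2$.

*The exponent $3$ is optimal whenever some factor is a complex projective space of odd complex dimension.*

**Theorem 2.** *On $(S^2)^3\times(\mathbb{RP}^2)^4$, and on $(S^2)^k$ for $k\ge7$, estimate (1) fails, even with $3$ replaced by any exponent below $5$.*

So the bound $k\le2$ in (c) is sharp. Rigidity itself is not decided here for $(S^2)^k$ with $k\geq4$.

By [LZ2, Theorem 1.1], estimate (1) also gives rigidity in the Gromov–Hausdorff topology, which is how the conjecture is stated. By [FL, Theorem 1.1], $M\times\mathbb R^l$ is then rigid in the pointed Gromov–Hausdorff topology for each $M$ in Theorem 1.

We follow the obstruction strategy of [Kr, SZ], but compute the quartic term of the entropy variationally, using warped products. Our coefficients differ from those in §5 of the arXiv version of [SZ]. The one-sphere expression there does not vanish at $n=2$, where the deformation is a Lie derivative. We use none of those computations.

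## 2. Finite-dimensional reduction

Integrals are divided by the background volume. Consider Perelman's functional in the form
$$\mathcal S(g,f)=\int(R+|\nabla f|^2+2f-n+2)e^{-f}dV_g .$$
With $\eta=\dot f-\frac12\operatorname{tr}\dot g$, the first variation and the Bianchi identity read
$$\dot{\mathcal S}=-\int(\langle\mathcal E,\dot g\rangle+\eta\mathcal D)e^{-f}dV_g,\qquad \operatorname{div}(e^{-f}\mathcal E)=\tfrac12e^{-f}\nabla\mathcal D. \tag{2}$$
At $(g_0,0)$,
$$\dot{\mathcal E}=\tfrac12(\Delta_L-2)\dot g+\tfrac12\mathcal L_{\operatorname{div}\dot g}\,g_0+\nabla^2\eta,\qquad \dot{\mathcal D}=\operatorname{div}\operatorname{div}\dot g+2(\Delta+1)\eta. \tag{3}$$

We use the standard Lyapunov–Schmidt reduction (compare [PS, LZ2]). The slice theorem [LZ2, Theorem 2.4] moves a nearby metric $g$ to $g_0+h$ with $\operatorname{div}_{g_0}h=0$. The diffeomorphism is within $C\|\operatorname{div}_{g_0}g\|_{C^{1,\alpha}}$ of the identity in $C^{3,\alpha}$.

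Let $\mathcal G(h)$ be the $L^2(g_0)$-gradient of $\mathcal S(g,f_g)$ on this slice. By (2), the divergence-free projection changes $\mathcal E(g_0+h)$ by $O(\|h\|_{C^{2,\alpha}}\|\mathcal E\|_{C^{0,\alpha}})$. Hence $\mathcal G(h)$ and $\mathcal E(g_0+h)$ have comparable $C^{0,\alpha}$ norms. By (3), $D\mathcal G(0)=-\frac12(\Delta_L-2)$, with kernel
$$\mathcal J=\ker(\Delta_L-2)\cap\ker\operatorname{div}.$$

For small $j\in\mathcal J$, the implicit function theorem gives a metric $g(j)=g_0+j+O(|j|^2)$ in the slice, with $\mathcal J$-component $j$, whose gradient lies in $\mathcal J$. Write
$$W(j)=\mathcal S(g(j),f_{g(j)})=2+W_3(j)+W_4(j)+O(|j|^5),$$
with $W_l$ homogeneous of degree $l$. If $h$ has $\mathcal J$-component $j$, then
$$\|g_0+h-g(j)\|_{C^{2,\alpha}}+|\nabla W(j)|\le C\|\mathcal E(g_0+h)\|_{C^{0,\alpha}},\qquad \|\mathcal E(g(j))\|_{C^{0,\alpha}}\le C|\nabla W(j)|. \tag{4}$$
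So (1) follows from
$$|\nabla W(j)|\ge c|j|^3\quad\text{near }0. \tag{5}$$

**Lemma 3.** *Let $(g_s,f_s)$ be a smooth curve through $(g_0,0)$ whose metric velocity is $j\in\mathcal J$ plus a Lie derivative of $g_0$.*

- *If $\mathcal E,\mathcal D=O(s^2)$, then $\mathcal S=2+s^3W_3(j)+O(s^4)$.*
- *If $\mathcal E,\mathcal D=O(s^3)$, then $\mathcal S=2+s^4W_4(j)+O(s^5)$.*

*Proof.* Let the errors be $O(s^l)$. Remove the Lie derivative by a flow, and move the curve into the slice. Its $\mathcal J$-component is then $j_s=sj+O(s^2)$. By (4) and the invertibility of $\Delta+1$, the pair is within $O(s^l)$ of $(g(j_s),f_{g(j_s)})$. So (2) gives $\mathcal S=W(j_s)+O(s^{2l})$, which proves the first claim.

If $l=3$, then $\nabla W(j_s)=O(s^3)$ and $\nabla^2W=O(s)$ nearby. Hence $\nabla W_3(j)=0$ and $W(j_s)=W(sj)+O(s^5)$. ∎

From now on $M=\prod M_a$, where $(M_a,g_a)$ has dimension $d_a$ and is inert or a complex projective space. The indices $i,j$ label projective factors.

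On each factor, the spectra of $\Delta_L$ on functions, one-forms and symmetric two-tensors lie in $\{0\}\cup(1,\infty)$. The value $0$ occurs only for constants and constant multiples of $g_a$. This follows from Bochner's formula and the decomposition of two-tensors into conformal, Lie derivative and TT parts.

So in a product eigentensor with eigenvalue $2$, exactly one factor contributes a nonzero eigenvalue. On a single factor, $\mathcal J$ is spanned by its TT part and the tensors $\sigma g+\nabla^2\sigma$ with $\Delta\sigma=-2\sigma$ [Kr]. Therefore $\mathcal J=\bigoplus_i\mathcal J_i$, where $\mathcal J_i$ consists of the tensors
$$2(\sigma_ig_i+\nabla^2\sigma_i)+2\sum_{a\ne i}u_{ia}g_a .$$
Here $\sigma_i$ and $u_{ia}$ are first eigenfunctions on $M_i$, with eigenvalue $2$. On $S^2$ the first term vanishes, and we set $\sigma_i=0$. Put $m_i=d_i-2$.

No nonzero element of $\mathcal J_i$ is invariant under the isometries of $M_i$. So $W_3$ is the sum of its restrictions to the spaces $\mathcal J_i$.

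## 3. The cubic and quartic terms

On each $M_a$ choose a metric $\hat g_a$ and functions $f_a$ and $\varphi_{ac}$ ($c\neq a$). Set
$$\Phi_a=\sum_{c\ne a}\varphi_{ca},\qquad g=\sum_ae^{2\Phi_a}\hat g_a,\qquad f=\sum_a(f_a+d_a\Phi_a).$$
Then $e^{-f}dV_g$ is the product $\mu$ of the measures $\mu_a=e^{-f_a}dV_{\hat g_a}$. Let $X,Y$ be tangent to different factors $M_a,M_b$. The warped product formulas give
$$\begin{aligned}
\mathcal E|_{TM_a}&=\widehat{\mathrm{Ric}}_a+\hat\nabla^2f_a-\sum_{c\ne a}d_c\,\mathrm d\varphi_{ac}^2-\Big(1+\sum_{c\ne a}e^{-2\Phi_c}\hat\Delta_{f_c}\varphi_{ca}\Big)e^{2\Phi_a}\hat g_a,\\
\mathcal E(X,Y)&=-X(f_a+\varphi_{ab})\,Y\varphi_{ba}-X\varphi_{ab}\,Y(f_b+\varphi_{ba})-\sum_{c\ne a,b}d_c\,X\varphi_{ac}\,Y\varphi_{bc},
\end{aligned}\tag{6}$$
where $\Delta_f=\Delta-\nabla f\cdot\nabla$. They also give
$$\mathcal S=\sum_aI_a\prod_{c\ne a}\int e^{-2\varphi_{ca}}d\mu_c+\int(2f-n+2)\,d\mu, \tag{7}$$
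where $I_a=\int(\hat R_a+|\nabla f_a|^2-\sum_cd_c|\nabla\varphi_{ac}|^2)\,d\mu_a$.

First vary only the data on one factor $M_i$. By (6), the Euler–Lagrange equations of (7) are then the full equations $\mathcal E=\mathcal D=0$. An element of $\mathcal J_i$ corresponds to the first-order data
$$\hat g_i=(1+2s\sigma_i)g_i,\qquad f_i=sm_i\sigma_i,\qquad \varphi_{ia}=su_{ia}.$$
Regard the $s^4$-coefficient of $\mathcal S$ as a function of the second-order data. If it has a stationary point, Lemma 3 shows that its stationary value is $Q_i:=W_4|_{\mathcal J_i}$. Below, $V(\varphi)=e^{-2\varphi}-1+2\varphi$.

### 3.1 A two-sphere

Write $\hat g_i=e^{2\psi}g_i$ and $f_i=\eta+2\psi$, and drop the index $i$. Then (7) becomes
$$\int e^{-\eta}\Big[e^{-2\psi}\Big(|\nabla\eta|^2+2\nabla\eta\cdot\nabla\psi-\sum d_a|\nabla\varphi_a|^2\Big)+2V(\psi)+\sum d_aV(\varphi_a)+2\eta+2\Big].$$
The cubic term vanishes by parity. Put $E=\sum d_a|\nabla u_a|^2$. With second-order data $(\psi,\eta,\chi_a)$, the $s^4$-coefficient is
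$$\int|\nabla\eta|^2-\eta^2+2\nabla\eta\cdot\nabla\psi+4\psi^2+2\psi E+\eta\Big(E-2\sum d_au_a^2\Big)+\sum d_a\big(2\chi_a^2-|\nabla\chi_a|^2-4u_a^2\chi_a+\tfrac23u_a^4\big).$$
Since $(\Delta+2)|\nabla u_a|^2=4u_a^2$, this is stationary at $\eta=0$, $\psi=-E/4$, $\chi_a=|\nabla u_a|^2/2$. Since $\int u_a^2|\nabla u_a|^2=\frac23\int u_a^4$, its value there is $-\frac14\int E^2$.

Identify the first eigenspace isometrically with $\mathbb R^3$, and put $B_i=\sum_ad_au_{ia}\otimes u_{ia}$ and $t_i=\operatorname{tr}B_i$. Then $E(x)=3(t_i-\langle B_ix,x\rangle)$ for $x\in S^2$, so
$$Q_i=-\tfrac3{10}(3t_i^2+|B_i|^2). \tag{8}$$

### 3.2 A higher-dimensional projective space

Let $M_i=\mathbb{CP}^{N-1}$ with $N\ge3$, and suppose there is exactly one other factor, of dimension $d$. An element of $\mathcal J_i$ is a pair $(\sigma,u)$. Put
$$m=2N-4,\qquad \rho=d/m,\qquad r=\sqrt{1+2\rho}.$$
The substitution $\hat g_i=e^{2\phi}\gamma$, $f_i=m\phi$ (the "Einstein frame" of Kaluza–Klein theory) turns (7) into
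$$\int\big[R_\gamma-m|\nabla\phi|^2-d|\nabla\varphi|^2+e^{2\phi}\big(m(2\phi-1)+d\,V(\varphi)\big)\big]dV_\gamma. \tag{9}$$
To first order, $(\gamma,\phi,\varphi)=(g_i,s\sigma,su)$. Define $e_\pm$ by $u=e_++e_-$ and $2\sigma=(1+r)e_++(1-r)e_-$. Then
$$W_3=\int\tfrac83m\sigma^3+d\big(4\sigma u^2-\tfrac43u^3\big)=\tfrac43mr^2\int(1+r)e_+^3+(1-r)e_-^3 .$$

For a matrix $A$, let $[A]$ be the function $\zeta^*A\zeta$ on unit vectors $\zeta\in\mathbb C^N$. This identifies first eigenfunctions with traceless Hermitian matrices. We use the standard moment formula
$$\int[A_1]\cdots[A_l]=\frac1{N(N+1)\cdots(N+l-1)}\sum_{\pi\in S_l}\ \prod_{\text{cycles }(a\,b\cdots)\text{ of }\pi}\operatorname{tr}(A_aA_b\cdots). \tag{10}$$
Thus $W_3$ is a combination of $\operatorname{tr}e_+^3$ and $\operatorname{tr}e_-^3$ with nonzero coefficients. Its critical points are the pairs for which both matrices $e_\pm^2$ are scalar. For odd $N$, tracelessness forces $e_\pm=0$.

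Let $N$ be even and take such a pair. By Jordan's normal form for two projections, $\mathbb C^N$ splits into $N/2$ invariant planes on which both $e_\pm$ are traceless. (Common eigenvectors pair off because the total traces vanish.) On the $l$-th plane,
$$e_+^2=(N+1)a,\qquad e_-^2=(N+1)c,\qquad e_+e_-+e_-e_+=2(N+1)X_l,\qquad |X_l|\le\sqrt{ac}.$$
Let a bar denote the average over $l$. Then $\|e_+\|^2=a$, $\|e_-\|^2=c$ and $\langle e_+,e_-\rangle=\bar X$ in $L^2$. Put
$$x=\|\sigma\|^2,\quad y=\|u\|^2,\quad z=\langle\sigma,u\rangle,\quad v=r^2(\overline{X^2}-\bar X^2),\quad \omega=r^2(ac-\overline{X^2}).$$
Then $v,\omega\geq0$ and $\Lambda:=xy-z^2=v+\omega$.

**Proposition 4.** *At a critical point of $W_3$ we have $Q_i=4\kappa d\,F$, where*
$$F=\frac{(2x+\rho y)^2}{\rho}+(2z-y)^2-4(2+\varepsilon)v-\frac{2(N+1)}N\omega,$$
$$\kappa=\frac{(N+1)(N-2)}{(N+2)(N+3)},\qquad 2+\varepsilon=\frac{N^2+2N+2}{N^2-4}+\frac{N(N+1)(N+3)}{4(N-2)^2(N+2)}\,\frac\rho{r^2}.$$

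*Proof.* A quadratic form $\Pi$ in the functions $\sigma,u$ splits as $\Pi_0+\Pi_1+\Pi_2$, with eigenvalues $0$, $2$ and $4+4/N$. Put
$$P=m\sigma^2+d\,u^2,\qquad Z=2m\sigma^2+d\,u^2,\qquad Y=2\sigma u-u^2.$$
Criticality means $Z_1=Y_1=0$. The $s^4$-coefficient of (9) has three uncoupled parts.

*The potential.* Its quartic term is $\frac13\int\big(\frac2m(Z^2-P^2)+2d\,Y^2\big)$.

*The scalars.* Second-order terms $\phi_2,\varphi_2$ contribute
$$\int m\phi_2(\Delta+2)\phi_2+4Z\phi_2+d\,\varphi_2(\Delta+2)\varphi_2+4d\,Y\varphi_2.$$
The stationary value is $\frac4m\mathsf g(Z)+4d\,\mathsf g(Y)$, where $\mathsf g(\Pi)=-\frac12\Pi_0^2+\frac N{2(N+2)}\|\Pi_2\|^2$.

*The metric.* Write $g=g_i$ and $\gamma=g+s^2h$. Put
$$T=m\nabla\sigma\otimes\nabla\sigma+d\,\nabla u\otimes\nabla u,\qquad H=\tfrac12\nabla^2P-T,\qquad E=\operatorname{tr}T=2P_0+P_1-\tfrac2NP_2.$$
The term linear in $h$ is $\int\langle h,\Theta\rangle$, where $\Theta=T-\frac14(\Delta P)g$ is divergence-free. With $\mathcal Rh=D\mathrm{Ric}(h)-h$, stationarity means
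$$\mathcal Rh=T-\tfrac2mPg,$$
and the stationary value is $\frac12\int\langle h,\Theta\rangle$.

Let $T^\pm$ be the parts of $T$ that are invariant and anti-invariant under the complex structure $J$. A first eigenfunction has $J$-invariant Hessian, and
$$\nabla_{\nabla u}\nabla^2u=-\tfrac1N\big(|\nabla u|^2g+\nabla u\otimes\nabla u+J\nabla u\otimes J\nabla u\big).$$
This gives $\Delta_LH=4H+\frac2N(Eg+2T^+)$. Applying $\Delta_L$ to $T^++H=\frac12(\nabla^2P)^+$ gives
$$\Delta_L(T^++H)=(4+\tfrac4N)(T^++H)-\nabla^2(E+\tfrac2NP).$$
Also $\operatorname{div}H=\frac12\nabla(E-P)$, $\operatorname{tr}H=-2P$ and $\operatorname{div}T^+=-\frac12\nabla P$. Hence
$$\begin{aligned}
\mathcal RH&=H+\tfrac2NT^++\tfrac1NEg+\tfrac12\nabla^2(E+P),\\
\mathcal RT^+&=T^++\tfrac2NH-\tfrac1NEg-\nabla^2\big(E+\tfrac{N+2}{2N}P\big),\\
\mathcal R(\psi g)&=-\tfrac12(\Delta\psi+2\psi)g-(N-2)\nabla^2\psi .
\end{aligned}$$
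A solution is therefore
$$h=\frac{N(2T^+-NH)}{N^2-4}-\frac1{N-2}\Big(P_0+\frac{3N}{2(N-2)}P_1+P_2\Big)g.$$
We have $\int\langle H,\Theta\rangle=-\int\langle T,\Theta\rangle$. Bochner's formula applied to $T^-=\frac12(\nabla^2P)^-$ gives $\|T^-\|^2=\frac{(N+1)(N+2)}{N^2}\|P_2\|^2$. Thus
$$\frac m2\int\langle h,\Theta\rangle=N\|T^+\|^2-2P_0^2-\frac{N(N+1)}{N-2}\|P_1\|^2-\frac{(N-1)(N+2)}N\|P_2\|^2 .$$

*The integrals.* Let $\delta$ be the determinant of $\Pi$ as a form in $(\sigma,u)$. Let $\nu$ be $v/r^2$ times the square of the coefficient of $e_+e_-$ in $\Pi$. For $P,Z,Y$, the pair $(\delta,\nu)$ equals $(md,\,d^2v/r^2)$, $(2md,0)$, $(-1,0)$ respectively.

Diagonalise $\Pi=\sum c_\alpha[A_\alpha]^2$. The normal form gives the following values.

| Expression | Its sum against $c_\alpha c_\beta$, divided by $N(N+1)^2$ |
|---|---|
| $\operatorname{tr}A_\alpha^2\operatorname{tr}A_\beta^2$ | $N\Pi_0^2$ |
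| $(\operatorname{tr}A_\alpha A_\beta)^2$ | $N(\Pi_0^2-2\delta\Lambda)$ |
| $\operatorname{tr}A_\alpha^2A_\beta^2$ | $\Pi_0^2+\nu$ |
| $\operatorname{tr}A_\alpha A_\beta A_\alpha A_\beta$ | $\Pi_0^2+\nu-4\delta\omega$ |

For $\Pi=P$ we also have $|T^+|^2=\frac2{N^2}\sum c_\alpha c_\beta\,\big|[A_\alpha A_\beta]-[A_\alpha][A_\beta]\big|^2$. So (10) gives
$$\|\Pi_1\|^2=\frac{4(N+1)\nu}{(N+2)^2},\qquad \|\Pi\|^2=\frac{N+1}{N+3}\Big(3\Pi_0^2+\frac{6\nu-4\delta(N\Lambda+2\omega)}{N+2}\Big),$$
$$N\|T^+\|^2=\frac{N+1}{N+3}\Big(2(N+2)P_0^2+\frac{2(N+1)}{N+2}\nu-4(N+1)\delta\Lambda+\frac{16}N\delta\omega\Big).$$
With $\nu=d^2v/r^2$, the three parts are therefore $\frac{N+1}{N+3}$ times
$$\tfrac2m(Z_0^2-P_0^2)+2d\,Y_0^2-\frac{4\nu}{m(N+2)},$$
$$\frac{N-6}{N+2}\big(\tfrac2mZ_0^2+2d\,Y_0^2\big)-\frac{8dN(N\Lambda+2\omega)}{(N+2)^2},$$
$$\tfrac2mP_0^2-8d\Lambda+\frac{8(N+1)}Nd\,\omega+\frac{4\nu}{m(N+2)}-\frac{4N(N+1)(N+3)\nu}{m(N-2)(N+2)^2}.$$
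Since $Z_0=m(2x+\rho y)$ and $Y_0=2z-y$, adding them proves the claim. ∎

### 3.3 Interaction between factors

For $i<j$ put $p=u_{ij}$, $q=u_{ji}$, and
$$S=m_i\sigma_iq+m_j\sigma_jp+\sum_{a\ne i,j}d_au_{ia}u_{ja}.$$
Put also $T_i=T_j=pq$, and $T_a=qu_{ia}+pu_{ja}-u_{ia}u_{ja}$ for $a\neq i,j$.

**Proposition 5.** *For the products in Theorems 1 and 2, at every critical point of $W_3$,*
$$W_4=\sum_iQ_i+8\sum_{i<j}\mathcal C_{ij},\qquad \mathcal C_{ij}=\int2p^2q^2+2pqS+\sum_ad_aT_a^2 .$$

*Proof.* Sections 3.1 and 3.2 give, for each $i$, a one-factor curve with $\mathcal E,\mathcal D=O(s^3)$ and $\mathcal S=2+O(s^4)$. Integrate $\mathcal D$, and the trace of $\mathcal E$ over each block, against $\mu$. This shows that the mass of $\mu_i$, the numbers $I_i$ and $\int e^{-2\varphi_{ia}}d\mu_i$, and then $\int f\,d\mu_i$, are within $O(s^3)$ of their background values.

Now switch on all these curves together. By (7), $\mathcal S=2+s^4\sum Q_i+O(s^5)$. By (6), $\mathcal E=s^2\sum_{i<j}\mathcal E_{ij}+O(s^3)$. Here $\mathcal E_{ij}$ has diagonal blocks $-4T_ag_a$, and its only mixed block is
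$$\mathcal E_{ij}(X,Y)=-XY(2pq+S),\qquad X\in TM_i,\ Y\in TM_j.$$
Thus $\Delta_L\mathcal E_{ij}=4\mathcal E_{ij}$ and $\operatorname{div}\mathcal E_{ij}=2\nabla S$. The corresponding term $\mathcal D_{ij}$ has mean zero by equivariance, so (2) gives $\mathcal D_{ij}=4S$.

By (3), the second-order correction $\dot g=-\mathcal E_{ij}$, $\eta=\frac12\mathcal D_{ij}$ cancels these errors. Different pairs are orthogonal. By (2), each correction adds to the $s^4$-coefficient the amount
$$\tfrac12\|\mathcal E_{ij}\|^2-\tfrac14\|\mathcal D_{ij}\|^2=\int8\sum d_aT_a^2+4(2pq+S)^2-4S^2=8\mathcal C_{ij}.$$
Lemma 3 finishes the proof. ∎

Call a critical point of $W_3$ *stationary* if $W_4$ is stationary there under the following variations:

- any variation of the components belonging to $S^2$ factors;
- rescaling or unitarily conjugating any single matrix $e_\pm$.

**Lemma 6.** *If $0$ is the only stationary point, then (5) holds.*

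*Proof.* For traceless Hermitian $e$, let $(e^2)^\circ$ be the traceless part of $e^2$. We claim that $|\operatorname{tr}e^3|\le C|(e^2)^\circ|^{3/2}$. By homogeneity, take $|e|=1$ and $(e^2)^\circ$ small. Considering eigenvalues shows that $e$ is within $C|(e^2)^\circ|$ of a traceless matrix with scalar square. There $\operatorname{tr}e^3$ vanishes to second order, which proves the claim.

Suppose $j_l\to0$ with $\nabla W(j_l)=o(|j_l|^3)$ and $j_l/|j_l|\to j$. Then $\nabla W_3(j_l)=O(|j_l|^3)$. So $\nabla W_3(j)=0$, and each $\operatorname{tr}e_\pm^3$ at $j_l$ is $O(|j_l|^{9/2})$.

Let $\xi$ be the linear vector field generating one of the rescalings or conjugations. Then $\xi W_3(j_l)=o(|j_l|^4)$, so $\xi W_4(j)=0$. Finally, $W_3$ does not depend on the $S^2$ components, so the derivatives of $W_4$ in those directions vanish at $j$. Thus $j$ is a nonzero stationary point. ∎

## 4. Two factors: proof of Theorem 1(a) and (b)

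Suppose there is a nonzero stationary point. Call a factor *active* if its component is nonzero. An active factor is a $\mathbb{CP}^{N-1}$ with $N$ even. When both factors are projective,
$$\mathcal C_{12}=(m_1+m_2+6)y_1y_2+2m_1z_1y_2+2m_2z_2y_1. \tag{11}$$
Note that $x_1$ and $x_2$ do not appear.

### 4.1 Estimates for one active factor with $N\geq4$

Rewrite $F$ as
$$F=\frac{(2x-\rho y)^2}\rho+8z^2+(2z-y)^2-4\varepsilon v+\Big(6-\frac2N\Big)\omega. \tag{12}$$
When $y=1$, substituting $x=z^2+\Lambda$ gives
$$F\ge\frac{4z^4}\rho+4z^2+(2z-1)^2+\Big(\frac{8z^2}\rho-4\varepsilon\Big)v. \tag{13}$$
For $N\ge6$ we have $2+\varepsilon<\frac{25}{16}+\frac{189}{512}<2$, so $F>0$.

For $N=4$ we have $\varepsilon=\frac16+\frac{35}{24}\rho/r^2\in(0.5,0.9)$. With $\beta=\varepsilon+\frac{11}8$,
$$F=\frac{(2x+\rho y)^2}\rho+(2z-y)^2-\tfrac52\Lambda-4\beta v,\qquad v=r^2(X_1-\bar X)^2. \tag{14}$$
The two numbers $a+c+2X_l$ are nonnegative with average $y$, so $4v\le r^2y^2$.

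Conjugation within the $l$-th plane varies $X_l$ freely when $|X_l|<\sqrt{ac}$. If this holds for both $l$, varying $X_1-X_2$ forces $v=0$. So, after relabelling, there are three types:

- **I.** $v=0$. Then $F>0$ by (12).
- **II.** $X_1=\pm\sqrt{ac}$ and $|X_2|<\sqrt{ac}$.
- **III.** $X_1=-X_2=\sqrt{ac}>0$.

In general, $r^2\bar X=z+\frac12\rho y-x$ and $2z-y=r(a-c)$. In type III with $y=1$, it follows that
$$F=(4/\rho+12+4\varepsilon)z^2-4(1+\varepsilon)z+1-2\varepsilon\rho. \tag{15}$$
The discriminant has the sign of $(1+\varepsilon)^2-(1/\rho+3+\varepsilon)(1-2\varepsilon\rho)$. For $d=2$ this is $-254/1024$. For $d\ge3$ it is positive, because then $1-2\varepsilon\rho<0.1$.

**Lemma 7.** *Let $d\ge6$. Suppose $N\ge6$, or $N=4$ and the type is I or II. Normalise $y=1$, and put $\zeta=\max(0,-2mz-m-3)$ and $\lambda=7/27$. Then*
$$\kappa d\,F\ge\lambda d+\frac{\zeta^2}{\lambda(m+2)},$$
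*with strict inequality if $\zeta>0$.*

*Proof.* Note that $\zeta\le m^2z^2/(m+3)$ and $\zeta\le2m|z|$.

Let $N\ge6$. Then $\kappa\ge7/18$, and (12) gives $F\ge2/3$. This settles the case $\zeta=0$. If $\zeta>0$, then $z<0$, and (13) gives
$$\kappa d\,F\ge\kappa d+4\kappa mz^4+48\kappa z^2>\lambda d+\frac{4\kappa(m+9)}{m^2}\zeta^2 .$$
Since $\kappa=\frac{m(m+6)}{(m+8)(m+10)}$, it remains to observe that
$$28(m+2)(m+6)(m+9)-27m(m+8)(m+10)=m^3-10m^2+192m+3024>0.$$

Let $N=4$. Then $\rho\ge\frac32$, $4\le r^2\le\frac83\rho$ and $\beta>2$. We first show that
$$F\ge1.8z^2+1.1. \tag{16}$$
In type I this is immediate from (14) and $x\ge z^2$.

In type II, $(x,y,z)$ are local coordinates, so (11) gives $\partial_xF=0$. Put $b=a+c+2X_1$ and $\xi=\bar X/X_1\in(0,1)$. From $r^2\partial_x(a,c,\bar X)=(1,1,-1)$ we get $\partial_xv=(1-\xi)b$. Hence
$$\beta(1-\xi)b=2x/\rho+3/8. \tag{17}$$
Put $\theta=|b-1|=2|X_1|(1-\xi)$, so that $4v=r^2\theta^2$.

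If $X_1>0$, then $\theta\le\frac12(1-\xi)b$. So $4\beta v\le\frac\rho3(2x/\rho+\frac38)^2$, and (14) gives $F\ge x+\frac52z^2+\frac{61}{64}\rho$. This implies (16).

If $X_1<0$, then $b=1-\theta$ and $\bar X<0$, so $x>z+\rho/2$. Now (17) gives $\beta\theta\le\varepsilon-2z/\rho$, whence $\theta\le\frac25+|z|/\rho$. Also
$$(2z-1)^2=r^2b\,(a+c-2X_1)\ge r^2(1-\theta^2).$$
By (12),
$$F\ge8z^2+r^2(1-1.9\theta^2)\ge4.6z^2-4.1|z|+2.7,$$
which again implies (16).

Use (16) when $z^2\le0.45\rho$, and (13) otherwise. In both cases $F\ge4z^4/\rho+1.1$. Thus $\kappa d\,F\ge\frac{80}{21}z^4+\frac{11}{42}d$. This suffices, because $\zeta\le\frac{16}7z^2$. ∎

### 4.2 Exactly one active factor

Here $Q_i$ itself is stationary, so $Q_i=0$ by homogeneity. By (8) and §4.1, we must have $N=4$ and type II or III.

In type II, the derivative of $F$ in $\bar X$ at fixed $a,c$ is $8r^2\big(\frac58\bar X+\beta(X_1-\bar X)\big)$. It has the sign of $X_1$, so it is nonzero. In type III, stationarity in $a,c$ would give (15) a double root. Both cases are impossible. This proves (b).

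### 4.3 Two active factors

Scaling each component separately gives $Q_1=Q_2=-4\mathcal C_{12}$. If $y_i=0$, then $\mathcal C_{12}=0$ and $Q_i>0$, a contradiction. So we may put
$$G_i=\frac{Q_i}{4y_i^2},\qquad C=\frac{\mathcal C_{12}}{y_1y_2},$$
and replace $z_i$ by $z_i/y_i$. Then $C=\sum_i(2m_iz_i+m_i+3)$, and
$$G_1G_2=C^2,\qquad \text{each }G_i\text{ has the sign of }-C. \tag{18}$$

*Case 1: the second factor is $S^2$.* Then $G_2=-\frac3{10}d_1^2$, so $G_1<0$ and $N_1\in\{2,4\}$. If $N_1=2$, then $G_1G_2=36/25$ while $C^2=36$. If $N_1=4$, then $r^2=2$ and (12) gives $0>F>8z_1^2-2$. So $|G_1|<1$ and $C=10+8z_1>6$, whence $G_1G_2<11<C^2$.

In the remaining cases $d_1,d_2\ge6$.

*Case 2: neither factor has type III.* Then $G_i>0$, so $0<-C\le\zeta_1+\zeta_2$. Lemma 7 and Cauchy–Schwarz give
$$G_1G_2>\Big(\lambda d_2+\frac{\zeta_1^2}{\lambda d_1}\Big)\Big(\lambda d_1+\frac{\zeta_2^2}{\lambda d_2}\Big)\ge(\zeta_1+\zeta_2)^2\ge C^2 .$$

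*Case 3: both have type III.* Then $r=2$ and $z_i\ge-\frac12$, so $C\ge6$ and $G_i<0$. But (12) gives $F>-4$, so $|G_i|<40/7<6$.

*Case 4: only the first has type III.* Then $G_2\ge14/9$ by Lemma 7. Regard $G_1$ and $C$ as polynomials in the variable $z=z_1$, using (15). The leading coefficient of $G_1$ is some $A\ge\frac5{21}(16+14d_2)$, and $C'=8$. Stationarity and (18) say that $G_1-C^2/G_2$ has a double root at $z_1$, so
$$G_1(z)-C(z)^2/G_2=(A-64/G_2)(z-z_1)^2 .$$
The polynomial $G_1$ takes negative values, since its discriminant is positive. Therefore $AG_2<64$, and $G_1\le0$ at the root $z_0$ of $C$.

The inequality $AG_2<64$ forces $d_2\le10$ and $G_2<2.7$. Lemma 7 then gives $\zeta_2<2$, so $z_0\le(\zeta_2-7)/8<-\frac12$. But (15) is positive for $z\le-\frac12$ and $\rho\le\frac52$.

Every case is contradictory, so Lemma 6 proves (a). ∎

## 5. Several two-spheres: proof of Theorem 1(c) and (d)

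Now all projective factors are two-spheres, so $W_3=0$. The notation of §§3.2 and 4 is no longer in force. Regard the $u_{ia}$ as vectors in $\mathbb R^3$, and put
$$K_i=\tfrac3{40}(3t_iI+B_i),\qquad \Gamma_i=\operatorname{tr}K_iB_i .$$
Then $\frac9{40}t_i\le K_i\le\frac3{10}t_i$ and $\frac14t_i^2\le\Gamma_i\le\frac3{10}t_i^2$. By (8) and Proposition 5, $W_4=-4\sum\Gamma_i+8\sum_{i<j}\mathcal C_{ij}$, where
$$\mathcal C_{ij}=|p|^2t_j+|q|^2t_i+2|p|^2|q|^2+\sum_{a\ne i,j}d_a\big(|u_{ia}-p|^2-|p|^2\big)\big(|u_{ja}-q|^2-|q|^2\big). \tag{19}$$
At a critical point, scaling the $i$-th component gives
$$\Gamma_i=\sum_{j\ne i}\mathcal C_{ij}. \tag{20}$$
We must exclude nonzero critical points. For $k\le1$ this is clear.

### 5.1 Two spheres and any number of inert factors

This argument uses only $d_a\ge2$. Write $p=u_{12}$, $u_a=u_{1a}$ ($a\ge3$) and $P=|p|^2$, and write $B,t,K,\Gamma$ for the data of the first sphere. Primes denote the same objects for the second sphere. Put
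$$c_a=|u_a'-p'|^2-P',\qquad L=K-P'I.$$
The critical point equations are
$$Lu_a=c_a(u_a-p),\qquad \sum_ad_ac_au_a=(t'+2P'-2L)p, \tag{21}$$
and their primed versions. At a nonzero solution, (20) gives $\Gamma=\Gamma'=\mathcal C_{12}$. Hence $t/t'$ and $t'/t$ are less than $1.1$.

Diagonalise $B$, with eigenvalues $b_1\ge b_2\ge b_3$. Let $\ell_j$ be the corresponding eigenvalues of $L$, and let superscripts denote components. Then
$$(c_a-\ell_j)u_a^j=c_ap^j,\qquad (c_a-\ell_j)(u_a^j-p^j)=\ell_jp^j. \tag{22}$$
By (21), $\sum d_a(c_a-\ell_1)(u_a^1)^2=(t'+2P'-2\ell_1)(p^1)^2$, and the coefficient on the right is positive. Since $b_1>0$, there is an index $a_0$ with $c_{a_0}\ge\ell_1$.

**Step 1: $P'<\frac9{40}t$ and $P<\frac9{40}t'$.** Pair the second equation in (21) with $p$, and add the primed version. This gives
$$2\langle Kp,p\rangle+2\langle K'p',p'\rangle=12PP'+\sum d_a\Big(\big|u_a\otimes p'+p\otimes u_a'-\tfrac12u_a\otimes u_a'\big|^2+2\langle u_a,p\rangle\langle u_a',p'\rangle-\tfrac14|u_a|^2|u_a'|^2\Big).$$
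Suppose both inequalities fail. Then the left side is at most $\frac{16}3PP'$. Also
$$\sum d_a|u_a||u_a'|\le\sqrt{tt'}-2\sqrt{PP'}<\tfrac52\sqrt{PP'},$$
so the right side is at least $(12-5-\frac{25}{32})PP'$. This is a contradiction. We may therefore assume $P'<\frac9{40}t$, so that $L>0$.

For $w=u_{a_0}-p$, equation (22) gives $\langle w,p\rangle\ge0$. Hence $t\ge4P+2|w|^2$. If $P>t/6$, then $|w|^2<P$ and $P+|w|^2<t/3<2K'$. The primed equation
$$(|w|^2-K')(u'_{a_0}-p')=(K'-P)p'$$
then gives $c_{a_0}\le0$, which is false. So $P\le t/6<\frac9{40}t'$.

Thus $L,L'>0$. Put $\mu=\langle L^{-1}p,p\rangle$. If $c_a\le0$, then (22) gives
$$2\mu c_a\le c_a'=\sum_j\big((1-c_a/\ell_j)^{-2}-1\big)(p^j)^2\le0. \tag{23}$$
So $c_a>0$ if and only if $c_a'>0$. By (19), $Pt'+P't\le\Gamma$.

**Step 2.** *Let $\theta\ge1$ and $P'\le\frac3{40}(3-\theta)t$. Whenever $p^j\ne0$, some $a$ has $u_a^j/p^j\ge2$, so $b_j\ge10(p^j)^2$. If also $\theta=\frac32$ and $b_2>0$, then $b_j\ge\frac{29}2(p^j)^2$.*

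If $p^1\ne0$, then $c_{a_0}>\ell_1$ and
$$P<|w|^2\le\Big(\frac{\ell_1}{c_{a_0}-\ell_1}\Big)^2P.$$
So $u^1_{a_0}/p^1>2$. This settles the case $b_2=0$.

If $b_2>0$, some $c_a$ lies in $[\ell_2,\ell_1]$. Otherwise (22) gives $p^1p^2\ne0$, and the off-diagonal entry
$$B^{12}=p^1p^2\Big(2+\sum\frac{d_ac_a^2}{(c_a-\ell_1)(c_a-\ell_2)}\Big)$$
would be nonzero. For this index $a$, the hypothesis gives $|c_a-\ell_j|\le\ell_3/\theta$ for all $j$. Hence $u_a^j/p^j\ge1+\theta$ for $j\ge2$, and $u_a^1/p^1\le-\theta$, whenever these ratios are defined. At $\theta=\frac32$ we have $2+2(1+\theta)^2=10+2\theta^2=\frac{29}2$. This proves Step 2.

**Step 3: $\mu,\mu'<\frac12$.** By symmetry, assume $P't\le\Gamma/2$. Step 2 then applies with $\theta=1$, and gives $P\le t/10<0.11t'$. So its primed version applies with $\theta=\frac32$, and gives $P'<0.11t$. Thus Step 2 holds on both sides with $\theta=\frac32$.

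If $b_2>0$, concavity of $b\mapsto b/(\frac9{40}t-P'+\frac3{40}b)$ gives
$$\mu\le\frac2{29}\sum_j\frac{b_j}{\ell_j}\le\frac2{29}\cdot\frac t{t/4-P'}<\frac12 .$$
If $b_2=0$, then $P<t/10$. Also $P'\le t/10$, because either $b_2'=0$ and $t'=t$, or $P'\le\frac2{29}t'$. So $\mu=P/(\frac3{10}t-P')<\frac12$. The same argument bounds $\mu'$.

Now (23) and its primed version force $c_a,c_a'\ge0$. Put $\tau=2p+\sum d_au_a$. We have $\sum d_ac_a=t'+2P'-2\langle p',\tau'\rangle$, so (21) gives $L\tau=2\langle p',\tau'\rangle p$. Thus $\langle p,\tau\rangle=4\mu\mu'\langle p,\tau\rangle$, and we conclude that
$$\tau=\tau'=0,\qquad \sum d_ac_a=t'+2P'.$$

**Step 4.** *For each $j$,*
$$4\ell_jb_j\le\big(b_j-6(p^j)^2\big)(t'+2P'). \tag{24}$$

Assume $b_j>0$. If $p^j=0$, then $\tau=0$ shows that at least two $u_a^j$ are nonzero. Each of them has $c_a=\ell_j$, and (24) follows.

Otherwise put $x_a=u_a^j/p^j$, and set
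$$b=2+\sum d_ax_a^2,\qquad \Sigma=\frac{t'+2P'}{\ell_j}=\sum\frac{d_ax_a}{x_a-1}.$$
All terms of $\Sigma$ are nonnegative. We must show that $(\Sigma-4)(b-6)\ge24$.

By Step 2, some $x_a$ has a value $x\ge2$. Summing over the negative $x_a$, put $A=\sum d_a|x_a|$ and $\bar y=A^{-1}\sum d_ax_a^2$. Then $A\ge2x+2$ because $\tau=0$, and $A\ge2\bar y$ because $d_a\geq2$. By Jensen's inequality, these indices contribute at least $A/(1+\bar y)$ to $\Sigma$. With $y=\min(\bar y,x+1)$, we obtain
$$\Sigma\ge\frac{2x}{x-1}+\frac{2(x+1)}{1+y},\qquad b\ge2+2x^2+2(x+1)y .$$
It therefore suffices to show that
$$\big(x^2-x+1-(x-2)y\big)\big(x^2-2+(x+1)y\big)-6(x-1)(1+y)\ge0 .$$
This expression is concave in $y$. At $y=x+1$ it equals $9$. At $y=0$ it is nonnegative, since $x^2-x+1\ge3(x-1)$ and $x^2-2\ge2$. This proves (24).

**Conclusion.** Summing (24) gives $4(\Gamma-P't)\le(t-6P)(t'+2P')$. Averaging with the primed inequality gives
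$$4\Gamma\le tt'-12PP'.$$
But $4\Gamma\ge\max(t^2,t'^2)$. So equality holds throughout, $B$ and $B'$ are scalar, and, say, $p=0$. Then at least three $u_a$ are nonzero, each with $c_a=\ell_1$. This makes (24) strict, a contradiction. Part (c) follows. ∎

### 5.2 Three spheres

If one of the three components vanishes, §5.1 applies with the corresponding sphere in the role of an inert factor. So assume $s_i=t_i/2>0$ for all $i$. With indices modulo $3$, define
$$s_i\delta_i=|u_{i,i+1}|^2-|u_{i,i-1}|^2,\qquad s_i\epsilon_i=2\langle u_{i,i+1},u_{i,i-1}\rangle.$$
Then $\delta_i^2+\epsilon_i^2\le1$. For $j=i+1$, formula (19) gives
$$c_{ij}:=\frac{\mathcal C_{ij}}{s_is_j}=(1+\delta_i)+(1-\delta_j)+\tfrac12(1+\delta_i)(1-\delta_j)+\tfrac12(1-\delta_i-2\epsilon_i)(1+\delta_j-2\epsilon_j).$$
Summing over the three pairs,
$$\sum c_{ij}=8+\Big(\sum\epsilon_i-1\Big)^2-|\epsilon|^2-\sum\delta_i\delta_{i+1}+\det(\mathbf 1,\delta,\epsilon)\ge5-\tfrac{3\sqrt3}2>2. \tag{25}$$

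Also $c_{ij}>-1$. Only the last term of $c_{ij}$ can be negative. If it is, assume by symmetry that its first bracket is negative. The second is at most $10/3$, so
$$c_{ij}\ge1+\delta_i+\tfrac53(1-\delta_i-2\epsilon_i)\ge(8-\sqrt{104})/3>-1.$$

By (20), $\Gamma_i+\Gamma_j-\Gamma_l=2\mathcal C_{ij}>-2\sqrt{\Gamma_i\Gamma_j}$ for distinct $i,j,l$. So the numbers $\sqrt{\Gamma_i}$ are the side lengths of a triangle. Its edge vectors $z_i$, oriented to sum to zero, satisfy $\langle z_i,z_j\rangle=-\mathcal C_{ij}$. Therefore
$$0\le\Big|\sum z_i/s_i\Big|^2\le\tfrac{18}5-2\sum c_{ij}.$$
This contradicts (25) and proves (d). ∎

## 6. Sharpness

For nonzero $j\in\mathcal J$ and small $s>0$, we claim that
$$\inf_\psi\|\psi^*g(sj)-g_0\|_{C^{2,\alpha}}\ge cs. \tag{26}$$
Suppose instead that diffeomorphisms $\psi_s$ achieve $o(s)$ along a sequence. The transformation law for Christoffel symbols bounds them in $C^3$. So a subsequence converges in $C^2$ to an isometry. After composing with isometries, $\psi_s=\exp V_s$, where $V_s\to0$ in $C^2$ and $V_s$ is orthogonal to the Killing fields. In $L^2$,
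$$\psi_s^*g(sj)-g_0=sj+\mathcal L_{V_s}g_0+o(s+\|V_s\|_{H^1}).$$
The first two terms are orthogonal, and Korn's inequality gives $\|\mathcal L_{V_s}g_0\|\ge c\|V_s\|_{H^1}$. This contradiction proves (26).

If some projective factor has odd complex dimension, §3 gives $j\ne0$ with $\nabla W_3(j)=0$. Then $\mathcal E(g(sj))=O(s^3)$ by (4). With (26), this shows that the exponent $3$ is optimal, which completes Theorem 1.

*Proof of Theorem 2.* Choose three $S^2$ factors, labelled $i=1,2,3$, and four further factors, labelled $a$. Let $\nu_a$ be the unit vertices of a regular tetrahedron centred at $0$. Set $u_{ia}=\nu_a$, and set all other variables to zero. Then $B_i=\frac83I$, $t_i=8$ and $K_i=2I$. By (19),
$$\frac{\partial W_4}{\partial u_{ia}}=32(2-K_i)\nu_a=0,\qquad \frac{\partial W_4}{\partial u_{ij}}=-32\sum_a\nu_a=0\qquad(i,j\le3).$$
All remaining variables enter at least quadratically. So this element $j$ is a nonzero critical point of $W_4$.

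The product of the antipodal maps acts as $-1$ on $\mathcal J$, so $W$ is even. Hence $\nabla W(sj)=O(s^5)$, and (4) gives $\mathcal E(g(sj))=O(s^5)$. Together with (26), this excludes every exponent below $5$. ∎
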